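# How an Unbounded Real Yields a Cohen Real

Claude

*Autonomous unpublished manuscript*

### i.e. Souslin c.c.c. forcing and the Baire property

Cohen forcing and random forcing hold a special place among the simply definable c.c.c. forcing notions. Shelah [Sh 480] made this precise for the Souslin forcing notions of [JdSh 292] by two theorems. The first is the main one.

$(*)$ If a c.c.c. Souslin forcing notion adds an unbounded real, then it adds a Cohen real.

$(**)$ No c.c.c. Souslin forcing notion adding a new real has the Sacks property.

His proofs pass to an extension satisfying CH and force with the Mathias forcing of a Ramsey ultrafilter. They then use a further forcing notion to add a perfect set of Mathias generics, and conclude by the absoluteness of the c.c.c.

We give direct proofs of both theorems: $(*)$ is 1.9 and $(**)$ is 1.6. No auxiliary forcing, ultrafilter or absoluteness argument is used. The proof of $(*)$ consists of 1.4, 1.5, 1.8 and 1.9, and quotes only the textbook facts in 1.3.

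The point is the following definition. A condition has a tree of possible initial segments of the unbounded real. Say that it *confines* the real to $A\subseteq\omega$ if, at every node of this tree, almost all successor values lie in $A$. Conditions confining the real to almost disjoint sets are incompatible. So the analytic family of all such sets $A$ is not comeagre, hence is meagre, and this tells us how to read off a Cohen real.

The trees, the use of intervals and the coding by concatenation come from [Sh 480, 1.5, 1.6, 1.12]. An almost disjoint family is used to produce an antichain in [Sh 723], there by way of Mathias forcing. Lemma 1.5 is essentially the Jalali-Naini–Talagrand characterization of meagre filters ([JN], [T]), and we include its proof. What I believe to be new is the family in 1.7 and the reduction of $(*)$ to its Baire property.

Earlier, Gitik and Shelah [GiSh 412] obtained Cohen reals from $\sigma$-centered Souslin forcing. An analogue of $(*)$ for small forcing notions is in [RoSh 508], and consistency results extending $(**)$ to all c.c.c. forcing are in [Sh 723] and [Ve]. For background see [BJ, §3.6]. I know of no proof of $(*)$ as short as the present one, though I have not been able to compare it with the texts of [BJ] and [Ve].

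## §1 The Baire property of one analytic set gives the Cohen real

**1.1 Notation:**

1) As in [Sh 480], $p\le q$ means that $q$ is the stronger condition. Names carry a dot.

2) $\ell g(\eta)$ is the length of $\eta$, and $\eta\triangleleft x$ means that $\eta$ is an initial segment of $x$. The set of branches of a tree $T$ is $\lim T$.

3) Subsets of $\omega$ are identified with members of ${}^\omega2$. "Almost all" means all but finitely many, and $A\subseteq^*B$ means that $A\setminus B$ is finite. A family of infinite subsets of $\omega$ is *almost disjoint* if distinct members have finite intersection. Uncountable such families exist: identify $\omega$ with ${}^{\omega>}2$ and take the branches.

4) An *interval partition* is a sequence of sets $I_k=[n_k,n_{k+1})$, where $0=n_0<n_1<\dots$

5) $g\in{}^\omega\omega$ is *unbounded* if no $f\in{}^\omega\omega\cap V$ satisfies $g(i)\le f(i)$ for almost all $i$.

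6) $D\subseteq{}^{\omega>}2$ is *open dense* if it is closed under extension and every finite binary sequence has an extension in $D$. A real *meets* $D$ if one of its initial segments is in $D$. It is *Cohen over $V$* if it meets every open dense $D\in V$. Note:

$\otimes_1$ If $D$ is open dense and $j<\omega$, there are infinitely many $\sigma\in{}^{\omega>}2$ such that $\tau^\frown\sigma\in D$ for all $\tau\in{}^{j\ge}2$.

[Why? Treat the finitely many $\tau$ in turn, prolonging $\sigma$ each time. Every extension of the result also works.]

**1.2 Definition:**

1) $P$ is a *c.c.c. Souslin forcing notion* if it satisfies the c.c.c., its conditions are reals, and the set of conditions, the order and the incompatibility relation are analytic.

2) For a $P$-name $\dot x$ of a member of ${}^\omega\omega$ and $p\in P$, let
$$T_p[\dot x]=\{\eta\in{}^{\omega>}\omega:\text{ some } q\ge p\text{ forces }\eta\triangleleft\dot x\}.$$
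This is a tree without maximal nodes, $p\Vdash\dot x\in\lim T_p[\dot x]$, and $p\le q$ implies $T_q[\dot x]\subseteq T_p[\dot x]$.

If $P$ is c.c.c. Souslin, then so is $\{p\in P:p\ge p_0\}$ for any $p_0\in P$. So there is no loss in assuming, as we do below, that the hypotheses on a name are forced by every condition.

**1.3 Fact:** (See [K, 14.4, 21.6, 8.47].)

1) The analytic sets are closed under countable unions, countable intersections, continuous preimages and projections.

2) Analytic sets have the Baire property.

3) A subset of ${}^\omega2$ which has the Baire property and is invariant under finite changes is either meagre or comeagre.

**1.4 Claim:** If $P$ is c.c.c. Souslin, $\dot x$ names a member of ${}^\omega\omega$ and $\eta\in{}^{\omega>}\omega$, then $\{p\in P:\eta\notin T_p[\dot x]\}$ is analytic.

*Proof:* Let $J$ be maximal among the antichains consisting of conditions which force $\eta\triangleleft\dot x$. Then $\eta\notin T_p[\dot x]$ iff $p$ is incompatible with every member of $J$. As $J$ is countable, this is an analytic requirement on $p$. $\square_{1.4}$

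**1.5 Lemma:** Assume that $\mathcal A\subseteq\mathcal P(\omega)$ satisfies:

(a) $\mathcal A$ has the Baire property;

(b) if $A\in\mathcal A$ and $A\subseteq^*B$, then $B\in\mathcal A$;

(c) $\mathcal A$ has no uncountable almost disjoint subfamily.

*Then* there is an interval partition $\langle I_k:k<\omega\rangle$ such that every $A\in\mathcal A$ intersects almost all $I_k$.

*Proof:* By (a), (b) and 1.3(3), one of $\mathcal A$ and $\mathcal P(\omega)\setminus\mathcal A$ is comeagre; call it $\mathcal C$. Fix open dense sets $D_0\supseteq D_1\supseteq\dots$ such that every real meeting all of them is in $\mathcal C$.

Let $n_0=0$. Given $n_k$, use $\otimes_1$ to choose a nonempty $\nu_k$ with $\tau^\frown\nu_k\in D_k$ for all $\tau\in{}^{n_k}2$, and let $n_{k+1}=n_k+\ell g(\nu_k)$. Let $I_k=[n_k,n_{k+1})$, and let $Z\subseteq\omega$ have characteristic function $\nu_0{}^\frown\nu_1{}^\frown\cdots$. A set agreeing with $Z$ on $I_k$ meets $D_k$, so:

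$\otimes_2$ Every set agreeing with $Z$ on infinitely many $I_k$ belongs to $\mathcal C$.

Suppose $\mathcal C=\mathcal A$. For every infinite $Y\subseteq\omega$ we have $Z\cap\bigcup_{k\in Y}I_k\in\mathcal A$ by $\otimes_2$, hence $\bigcup_{k\in Y}I_k\in\mathcal A$ by (b). Letting $Y$ range over an uncountable almost disjoint family, we contradict (c).

So $\mathcal C=\mathcal P(\omega)\setminus\mathcal A$. If some $A\in\mathcal A$ were disjoint from infinitely many $I_k$, then $A\cup Z$ would be in $\mathcal A$ by (b) and in $\mathcal C$ by $\otimes_2$. This is impossible. $\square_{1.5}$

We first deduce $(**)$, in the strong forms of [Sh 480, 1.5, 1.10]. It is not used in the proof of $(*)$, which resumes at 1.7.

**1.6 Conclusion:** Let $P$ be c.c.c. Souslin and let $\dot r$ name a member of ${}^\omega\omega\setminus V$.

1) If $\dot r$ names a member of ${}^\omega2$, then there is an interval partition such that, for every $p$, almost every interval contains the length of a splitting node of $T_p[\dot r]$.

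2) For every $h\in{}^\omega\omega$ there are $m_0<m_1<\dots$ such that, whenever $T\in V$ is a tree and some condition forces $\dot r\in\lim T$, we have $|T\cap{}^{m_{i+1}}\omega|>h(m_i)$ for almost all $i$.

3) There is a name $\dot f$ of a member of ${}^\omega\omega$ such that, whenever $\langle S_i:i<\omega\rangle\in V$ and some condition forces $\forall i\,(\dot f(i)\in S_i)$, we have $|S_i|>2^i$ for almost all $i$. Thus the Sacks property fails.

*Proof:* 1) Let $L_p$ be the set of lengths of splitting nodes of $T_p[\dot r]$. We apply 1.5 to
$$\mathcal A=\{A\subseteq\omega:\ L_p\subseteq^*A\text{ for some }p\in P\}.$$
We have $n\notin L_p$ iff for each $\eta\in{}^n2$ at least one of $\eta^\frown\langle0\rangle$, $\eta^\frown\langle1\rangle$ is outside $T_p[\dot r]$. So $\mathcal A$ is analytic by 1.4, which gives (a). Clause (b) is clear.

For (c), by the c.c.c. it suffices to show that $p,q$ are incompatible whenever $L_p\cap L_q$ is finite. A common upper bound $s$ would have $L_s\subseteq m$ for some $m<\omega$. An extension of $s$ deciding $\dot r\restriction m$ would then decide all of $\dot r$, although $\dot r$ is new.

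2) Let $\dot r^*$ name the concatenation, over $n<\omega$, of the blocks consisting of $\dot r(n)$ zeroes followed by a one. It is a new member of ${}^\omega2$, and $\dot r\restriction n$ determines $\dot r^*\restriction n$. So if $p\Vdash\dot r\in\lim T$, then
$$|T\cap{}^n\omega|\ \ge\ |T_p[\dot r]\cap{}^n\omega|\ \ge\ |T_p[\dot r^*]\cap{}^n2|.$$
The last quantity is nondecreasing in $n$ and increases after each splitting level. Take the intervals $[n_k,n_{k+1})$ given by (1) for $\dot r^*$. Then for some $c$, depending on $p$, we have $|T\cap{}^{n_k}\omega|\ge k-c$ for all $k$.

Let $m_0=0$ and $m_{i+1}=n_{h(m_i)+m_i+1}$. The required inequality holds as soon as $m_i\ge c$.

3) Apply (2) with $h(m)=2^m$, and let $\dot f(i)$ be a natural number coding $\dot r\restriction m_{i+1}$. If $p$ forces $\forall i\,(\dot f(i)\in S_i)$, then $|S_i|\ge|T_p[\dot r]\cap{}^{m_{i+1}}\omega|>2^{m_i}\ge2^i$ for almost all $i$. $\square_{1.6}$

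**1.7 Definition:** Let $\dot g$ name a member of ${}^\omega\omega$. A condition $p$ *confines $\dot g$ to $A\subseteq\omega$* if
$$\{n:\eta^\frown\langle n\rangle\in T_p[\dot g]\}\subseteq^*A\qquad\text{for every }\eta\in{}^{\omega>}\omega.$$
The finite set of exceptions may depend on $\eta$. Let $\mathcal A[\dot g]$ be the family of all $A$ to which some condition confines $\dot g$.

**1.8 Claim:** If $P$ is c.c.c. Souslin and $\dot g$ names an unbounded real, then $\mathcal A[\dot g]$ satisfies (a), (b) and (c) of 1.5.

*Proof:* A set $A$ belongs to $\mathcal A[\dot g]$ iff
$$(\exists p\in P)(\forall\eta\in{}^{\omega>}\omega)(\exists m)(\forall n\ge m)\ \big[\,n\in A\ \text{ or }\ \eta^\frown\langle n\rangle\notin T_p[\dot g]\,\big].$$
By 1.4 and 1.3(1) the family is analytic, so (a) holds. Clause (b) is clear.

For (c), by the c.c.c. it suffices to prove:

$\otimes_3$ If $p$ confines $\dot g$ to $A$, $q$ confines $\dot g$ to $B$, and $A\cap B$ is finite, then $p$ and $q$ are incompatible.

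[Why? If $s\ge p,q$, then $T_s[\dot g]\subseteq T_p[\dot g]\cap T_q[\dot g]$ is finitely branching, so its levels are finite. Thus $s$ forces that $\dot g$ is bounded by the ground model function $i\mapsto\max\{\eta(i):\eta\in T_s[\dot g]\cap{}^{i+1}\omega\}$.] $\square_{1.8}$

**1.9 Conclusion:** Let $P$ be a c.c.c. Souslin forcing notion and let $\dot g$ name an unbounded real. *Then* $P$ adds a Cohen real. Moreover, there is a continuous $F:{}^\omega\omega\to{}^\omega2$ coded in $V$ such that $F(\dot g)$ is forced to be Cohen over $V$.

*Proof:* By 1.8 and 1.5, fix an interval partition $\langle I_k:k<\omega\rangle$ such that every member of $\mathcal A[\dot g]$ intersects almost all $I_k$. Let $\langle\sigma_k:k<\omega\rangle$ list the nonempty finite binary sequences, and put $\rho_n=\sigma_k$ for $n\in I_k$. For a finite or infinite sequence $x$ of natural numbers let
$$F(x)=\rho_{x(0)}{}^\frown\rho_{x(1)}{}^\frown\rho_{x(2)}{}^\frown\cdots.$$

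Given $p\in P$ and an open dense $D\subseteq{}^{\omega>}2$, we find $q\ge p$ forcing that $F(\dot g)$ meets $D$. By $\otimes_1$ choose $k_0<k_1<\dots$ such that
$$\tau^\frown\sigma_{k_j}\in D\qquad\text{for all }\tau\in{}^{j\ge}2.$$
The set $A=\omega\setminus\bigcup_jI_{k_j}$ misses infinitely many intervals, so $p$ does not confine $\dot g$ to $A$. That is, for some $\eta$ there are infinitely many $n\in\bigcup_jI_{k_j}$ with $\eta^\frown\langle n\rangle\in T_p[\dot g]$.

Since the intervals are finite, one such $n$ lies in an $I_{k_j}$ with $j\ge\ell g(F(\eta))$. Then
$$F(\eta^\frown\langle n\rangle)=F(\eta)^\frown\sigma_{k_j}\in D.$$
As $\eta^\frown\langle n\rangle\in T_p[\dot g]$, some $q\ge p$ forces $\eta^\frown\langle n\rangle\triangleleft\dot g$. This $q$ forces that $F(\dot g)$ meets $D$. $\square_{1.9}$

**1.10 Remark:**

1) The definability of $P$ served only to give $\mathcal A[\dot g]$ the Baire property. So 1.9 holds for every c.c.c. forcing notion and unbounded $\dot g$ for which this one family has the Baire property. For instance, if all projective sets have the Baire property, it holds for all projective c.c.c. forcing notions.

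2) Some such hypothesis is needed. The Mathias forcing of a Ramsey ultrafilter is c.c.c. and adds an unbounded real $\dot g$, the enumeration of the generic set. It has the Laver property (see [Sh 723, §1]), so it adds no Cohen real. In this case $\mathcal A[\dot g]$ is the ultrafilter itself.

$$*\qquad*\qquad*$$

We also recover [Sh 480, 1.16]. A real $r\in{}^\omega\omega$ is *half Cohen* if it agrees infinitely often with each $f\in{}^\omega\omega\cap V$.

**1.11 Conclusion:** Every c.c.c. Souslin forcing notion adding a half Cohen real adds a Cohen real.

*Proof:* A half Cohen real agrees infinitely often with $f+1$ for each $f\in{}^\omega\omega\cap V$, so it is unbounded. Apply 1.9. $\square_{1.11}$
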